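\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\bb}{\bar\beta}
\newcommand{\bp}{\bar\phi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Optimal error estimates for the Clausius-Mossotti formula with perfectly conducting inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady conduction in a bounded inhomogeneous medium that contains randomly placed, perfectly conducting balls of radius $\epsilon$ and volume fraction $\bb$. Assuming only that the two-point marginal density is bounded, we prove that the expectation of the solution differs from the Clausius-Mossotti solution by $\OO(\bb^2\ln(1/\bb)+\bb\epsilon^{1/2})$ in $H^1$. No stationarity, no separation of the balls, and no relation between $\epsilon$ and $\bb$ are required, and both terms of the bound are optimal. The logarithmic part of the error is computed explicitly, and it is absent for hard spheres. We also obtain the optimal bound in $W^{1,p}$ for $1<p<2$, and show that for $p>2$ there is no bound uniform in $\epsilon$.
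\end{abstract}

\section{Introduction}

Let a bounded connected domain $\Omega\subset\R^3$ of class $C^{2,\alpha}$, $\alpha>0$, be filled with a medium of positive conductivity $a\in C^{1,\alpha}(\bar\Omega)$, and let it contain $N\ge2$ perfectly conducting balls $B_i=B(\eta_i,\epsilon)$. For boundary data $f\in C^{2,\alpha}(\partial\Omega)$, the potential $\phi\in H^1(\Omega)$ is the weak solution of
\begin{equation}\label{problem}
\begin{cases}
\Div(a\nabla\phi)=0 & \text{in }\Omega\setminus\bigcup_i\bar B_i,\\
\phi=f & \text{on }\partial\Omega,\\
\nabla\phi=0 & \text{in }B_i,\quad 1\le i\le N,\\
\int_{\partial B_i}a\,\partial_\nu\phi\,ds=0, & 1\le i\le N.
\end{cases}
\end{equation}
The solution in the absence of inclusions is denoted by $\bp\in C^{2,\alpha}(\bar\Omega)$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_\epsilon=\{x\in\Omega: d(x)>\epsilon\}$. We always take $\epsilon\le\epsilon_0(\Omega)<1$, so that $\Omega$ satisfies the interior ball condition with radius $4\epsilon$.

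A configuration is \emph{admissible} if $\eta_i\in\Omega_\epsilon$ and $|\eta_i-\eta_j|>2\epsilon$ for all $i\ne j$. The centers are drawn from a symmetric probability density $f_N$ on the admissible configurations. Its $k$-point marginal is $f_k$, and $\Eb$ is the corresponding expectation. The global and local volume fractions are
\[
\bb=\frac{4\pi}{3}\frac{N\epsilon^3}{|\Omega|},\qquad \beta(x)=N\int_{B(x,\epsilon)}f_1(\eta)\,d\eta .
\]
The Clausius-Mossotti formula predicts that $\Eb\phi$ is close to the solution of
\begin{equation}\label{effective}
\Div\big(a(1+3\beta)\nabla\phi_e\big)=0\ \text{ in }\Omega,\qquad \phi_e=f\ \text{ on }\partial\Omega .
\end{equation}

Our only assumption on the distribution is that, for some $\theta\in[\bb,1]$,
\begin{equation}\label{hyp}
\|f_1\|_{L^\infty}\le C_0,\qquad \bb\,\|f_2\|_{L^\infty}\le C_0\,\theta .
\end{equation}
The main case is $\theta=\bb$, where \eqref{hyp} amounts to the boundedness of $f_2$. Larger values of $\theta$ allow for clustered media. Below, $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ are the norms of $L^p(\Omega)$ and $W^{1,p}(\Omega)$. The positive constants $C$ and $c$ may depend on $\Omega,a,f,C_0$ and $p$, but not on $N,\epsilon,\theta$ or $f_N$.

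\begin{theorem}\label{thm1}
Suppose that \eqref{hyp} holds, and let $1<p\le2$. Then
\begin{equation}\label{main}
\|\Eb\phi-\phi_e\|_{1,p}\le C\bb\Big(\theta\ln\frac2\theta+\epsilon^{1/p}\Big).
\end{equation}
In particular, if $\|f_2\|_{L^\infty}\le C_0$, then
\begin{equation}\label{mainH1}
\|\Eb\phi-\phi_e\|_{1,2}\le C\Big(\bb^2\ln\frac2{\bb}+\bb\,\epsilon^{1/2}\Big).
\end{equation}
\end{theorem}

The logarithm comes from one explicit term. Set
\[
\ell=\epsilon\,\theta^{-1/3},\qquad K(y)=\frac{3\,y\otimes y-|y|^2I}{|y|^5},
\]
and define the symmetric, trace-free matrix
\begin{equation}\label{defM}
M(x)=3N(N-1)\epsilon^3\int_{B(x,\epsilon)}\int_{B(\eta,\ell)}K(\eta-\xi)f_2(\eta,\xi)\,d\xi\,d\eta .
\end{equation}
Let $\psi_M\in H^1_0(\Omega)$ solve $-\Div(a\nabla\psi_M)=\Div(aM\nabla\bp)$. This is the leading change in $\phi_e$ when $aM$ is added to the conductivity.

\begin{theorem}\label{thm2}
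Suppose that \eqref{hyp} holds, and let $1<p\le2$. Then
\[
\|\Eb\phi-\phi_e-\psi_M\|_{1,p}\le C\bb\,(\theta+\epsilon^{1/p}).
\]
\end{theorem}

Since $K$ has zero mean on spheres, the logarithm disappears for nearly isotropic media. The basic example is the \emph{hard-sphere ensemble}, in which $f_N$ is constant on the admissible configurations.

\begin{corollary}\label{cor}
Suppose that \eqref{hyp} holds with $\theta=\bb$, and that for every $\eta\in\Omega_\epsilon$
\begin{equation}\label{dini}
\int_{\{2\epsilon<r<\min(\ell,\,d(\eta)/2)\}}\ \osc_{|\xi-\eta|=r}f_2(\eta,\xi)\,\frac{dr}{r}\le C_0 .
\end{equation}
Then $\|\Eb\phi-\phi_e\|_{1,p}\le C(\bb^2+\bb\epsilon^{1/p})$ for $1<p\le 2$. These assumptions hold for the hard-sphere ensemble when $\epsilon$ and $\bb$ are small.
\end{corollary}

In general, however, \eqref{main} cannot be improved anywhere in the dilute range.

\begin{theorem}\label{thm3}
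Let $f$ be nonconstant and $1<p\le2$. There are positive constants $C_0,c,\theta_0,\epsilon_1$ with the following property. Whenever $N\geq 2$, $\epsilon\le\epsilon_1$ and $\bb\le\theta\le\theta_0$, some distribution satisfying \eqref{hyp} has
\[
\|\Eb\phi-\phi_e\|_{1,p}\ge c\,\bb\Big(\theta\ln\frac2\theta+\epsilon^{1/p}\Big).
\]
If $\theta=\bb$, this distribution can be chosen with $\|f_k\|_{L^\infty}\le C_0^k$ for all $k\le N$.
\end{theorem}

Thus the error is $o(\bb)$ as soon as $f_1$ is bounded, $\epsilon\to0$ and $\|f_2\|_{L^\infty}=o(1/\bb)$. The case $\theta=\theta_0$ shows that $\|f_2\|_{L^\infty}=\OO(1/\bb)$ does not suffice. The restriction $p\le2$ is also necessary, even if any fixed number of marginals is bounded.

\begin{theorem}\label{thm4}
Let $\Omega$ be the unit ball, $a\equiv1$, $f=x_1$ and $p>2$. For every sufficiently small $b>0$ and every $k\in\mathbb N$, there is a sequence of distributions with $\epsilon\to0$, $\bb\to b$ and $\|f_j\|_{L^\infty}\le1$ for $j\le k$, along which $\|\Eb\phi-\phi_e\|_{1,p}\to\infty$.
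\end{theorem}

We do not decide whether \eqref{main} extends to $p>2$ when all $N$ marginals are controlled.

The closest earlier result is due to Almog \cite{al17}, who had treated inclusions of finite conductivity in \cite{al13,al14}. He proves that $\|\Eb\phi-\phi_e\|_{1,2}\le C\bb^{5/4}$, provided that
\begin{equation}\label{old}
\frac{\epsilon}{C}<\bb\le\frac{C}{\ln^4\epsilon^{-1}}\qquad\text{and}\qquad \|f_k\|_{L^\infty}\le C_0^k\quad\text{for all }k\le\bb^{-1/2}.
\end{equation}
Estimate \eqref{mainH1} removes both restrictions on $\bb$, so that one may let $\epsilon\to0$ at a fixed volume fraction. It also uses two marginals instead of $\bb^{-1/2}$. Within the regime \eqref{old} it gives $\bb^{3/2}$, which is optimal for $\epsilon\simeq\bb$, and it gives $\bb^2\ln(1/\bb)$ once $\epsilon\le\bb^2$.

Later work has mostly concerned the homogenized coefficient or the limit $\epsilon\to0$. For stationary ergodic inclusions of finite conductivity, Duerinckx and Gloria \cite{dg23} prove the Clausius-Mossotti formula for the homogenized matrix with the sharp error $\lambda_2|\ln\lambda_2|$, where $\lambda_2$ is the two-point intensity. Their memoir \cite{dgE} treats Einstein's formula for rigid particles, assuming stationarity and either uniform separation or moment bounds on gaps or clusters. The first term of \eqref{main} is the counterpart of their error term. Without stationarity, G\'erard-Varet \cite{gv} obtains a remainder $o(\bb)$ for weak limits of solutions with uniformly separated perfect conductors. For the Stokes problem, G\'erard-Varet and H\"ofer \cite{gvh} obtain an error $\OO(\bb^{1+\delta})$ for weak limits, in $\dot W^{1,p}$ for a range of exponents $p<2$. These results do not control $\Eb\phi$ in $H^1$ at positive $\epsilon$, and they do not see the boundary layer, which produces the second term of \eqref{main}.

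The main difficulty is that \eqref{hyp} allows, with a probability independent of $\epsilon$, macroscopic clusters of almost touching balls. We therefore use no information on the size of clusters. We write $\phi$ exactly as the sum of $\bp$, two reflections, and a remainder $-R^2\bp$, where $R$ is self-adjoint on $H^1_0(\Omega)$. We then bound $R$ in mean square on every deterministic function in $H^1_0(\Omega)$, with no logarithmic loss (Proposition \ref{prop:R}).

Several of our tools are borrowed. Reflections are expressed through orthogonal projections in \cite{hv,ho}. Localization at the distance to the nearest neighbor is central in \cite{dg23,dgE}. Calder\'on-Zygmund estimates for sums of dipoles, combined with duality, appear in \cite{gvm,gvh}, and mixed norms in space and probability appear in \cite{do}. Estimating the energy one gap at a time goes back to Zhikov's treatment of stiff inclusions; see \cite{jko} and also \cite{gvgl}.

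Section 2 collects preliminary facts. Sections 3 and 4 deal with one and with two inclusions. In Section 5 we estimate the remainder, and in Section 6 we deduce Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}. Theorems \ref{thm3} and \ref{thm4} are proved in Section 7.

\section{Preliminaries}

We use \eqref{hyp} through the following inequalities, valid for $F\ge0$:
\begin{equation}\label{count}
\begin{aligned}
\Eb\sum_iF(\eta_i)&\le\frac{C\bb}{\epsilon^3}\int_{\Omega_\epsilon}F\,d\eta,\\
\Eb\sum_{i\ne j}F(\eta_i,\eta_j)&\le\frac{C\bb\theta}{\epsilon^6}\iint_{\Omega_\epsilon^2\cap\{|\eta-\xi|>2\epsilon\}}F\,d\eta\,d\xi .
\end{aligned}
\end{equation}

\subsection{Elliptic estimates}

Let $\LL=-\Div a\nabla$. Let $H=H^1_0(\Omega)$, with its elements extended by zero to $\R^3$, and set
\[
\langle u,v\rangle=\int_\Omega a\nabla u\cdot\nabla v\,dx,\qquad\|u\|=\langle u,u\rangle^{1/2}.
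\]
Fix cutoff functions $\chi_{x,r}\in C_c^\infty(B(x,2r);[0,1])$ that equal $1$ on $B(x,r)$, all obtained from a single function by translation and dilation.

For $v\in H$, $x\in\Omega$ and $r>0$, let $(v)_{x,r}$ be the average of $v$ over $B(x,2r)$ if this ball lies in $\Omega$. Otherwise let $(v)_{x,r}=0$; in that case $v$ vanishes on a fixed proportion of $B(x,3r)$. In both cases $\chi_{x,r}(v-(v)_{x,r})\in H$, and the Sobolev and Poincar\'e inequalities give
\begin{equation}\label{poincare}
\begin{aligned}
\|v-(v)_{x,r}\|_{L^6(B(x,2r))}&\le C\|\nabla v\|_{L^2(B(x,3r))},\\
\|v-(v)_{x,r}\|_{L^1(B(x,2r))}&\le Cr\|\nabla v\|_{L^1(B(x,3r))}.
\end{aligned}
\end{equation}
If $u\in H$ and $\LL u=0$ in $B(x,r)\cap\Omega$, the interior and boundary Schauder estimates \cite{gt} yield
\begin{equation}\label{schauder}
\sup_{B(x,r/2)\cap\Omega}\big(|\nabla u|+r|\nabla^2u|\big)\le Cr^{-3/2}\|\nabla u\|_{L^2(B(x,r))}.
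\end{equation}

For a vector field $F\in L^2(\Omega)$, define $TF\in H$ by $\langle TF,v\rangle=\int F\cdot\nabla v$ for all $v\in H$. The operator $\nabla T$ is bounded on $L^q(\Omega)$ for $1<q<\infty$; see \eqref{weighted}. Hence, for $u\in H$, $1<p\le2$ and $p'=p/(p-1)$,
\begin{equation}\label{duality}
c\|u\|_{1,p}\le\sup\big\{\langle u,v\rangle:\ v\in H,\ \|\nabla v\|_{p'}\le1\big\}\le C\|u\|_{1,p}.
\end{equation}

We say that $U\in H$ is \emph{dominated} by a function $h\ge0$ if
\[
|\langle U,v\rangle|\le\int h|\nabla v|\,dx\qquad\text{for all }v\in H .
\]
In that case $\|U\|\le C\|h\|_2$. For a random field $F$, put
\[
[F]_q=\big\|(\Eb|F|^q)^{1/q}\big\|_{L^2(\R^3)}.
\]
The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:mixed}
If a random element $U$ of $H$ is almost surely dominated by a random field $h$, then $[\nabla U]_q\le C_q[h]_q$ for $2<q<\infty$.
\end{lemma}

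\subsection{A representation by projections}

For $\eta\in\Omega_\epsilon$ let $B_\eta=B(\eta,\epsilon)$, let $X_\eta=\{w\in H:\nabla w=0\text{ in }B_\eta\}$, and let $Q_\eta$ be the orthogonal projection of $H$ onto $X_\eta^\perp$. Elements of $X_\eta^\perp$ satisfy $\LL u=0$ in $\Omega\setminus\bar B_\eta$. Given an admissible configuration, write $Q_i=Q_{\eta_i}$, and let $Q$ be the orthogonal projection onto $X^\perp$, where $X=\bigcap_iX_{\eta_i}$.

The function $Q_\eta z$ is the element of least norm among all $w\in H$ with $\nabla w=\nabla z$ in $B_\eta$. The same holds for $Qz$ with $\bigcup_iB_i$ in place of $B_\eta$. We use this property to define $Q_\eta z$ and $Qz$ for every $z\in H^1(\Omega)$. The weak form of \eqref{problem} then reads $\phi=\bp-Q\bp$.

\begin{lemma}
Let $R=Q-\sum_iQ_i$. For every $v\in H$,
\begin{equation}\label{identity}
\langle\phi-\bp,v\rangle=-\sum_i\langle Q_i\bp,v\rangle+\sum_{i\ne j}\langle Q_j\bp,Q_iv\rangle-\langle R\bp,Rv\rangle .
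\end{equation}
\end{lemma}

\begin{proof}
On $H$ we have $QQ_i=Q_iQ=Q_i$, and therefore $R^2=R+\sum_{i\ne j}Q_iQ_j$. Equivalently,
\[
Q=\sum_iQ_i-\sum_{i\ne j}Q_iQ_j+R^2 .
\]
Apply this identity to an element of $H$ that agrees with $\bp$ on all the balls, and use the self-adjointness of $R$ and $Q_i$.
\end{proof}

\subsection{Narrow gaps}

Set
\[
n_i=\min_{j\ne i}|\eta_i-\eta_j|,\qquad\delta_i=\min\{1,\ n_i/\epsilon-2\}.
\]

\begin{lemma}\label{lem:gap}
Let $z_1,\dots,z_N\in H$. If $u\in X^\perp$ and $\nabla u=\nabla z_i$ in $B_i$ for every $i$, then
\[
\|u\|^2\le C\sum_i\delta_i^{-2/3}\|\nabla z_i\|^2_{L^2(B(\eta_i,3\epsilon))}.
\]
\end{lemma}

\begin{proof}
We first construct a Lipschitz function $\kappa_i$ with values in $[0,1]$, supported in $B(\eta_i,2\epsilon)$, equal to $1$ on $B_i$ and to $0$ on the other balls, such that
\begin{equation}\label{kappa}
\|\nabla\kappa_i\|^3_{L^3(\R^3)}\le C/\delta_i .
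\end{equation}
By scaling we may take $\epsilon=1$. Suppose that $|\eta_i-\eta_j|=2+\delta<3$, and choose coordinates with $\eta_j=-\eta_i=(1+\delta/2)e_3$. Write $x=(x',x_3)$ and $\omega=(\delta+|x'|^2)/2$. Then $B_i\subset\{x_3<-\omega\}$ and $B_j\subset\{x_3>\omega\}$. The truncation $\kappa_{ij}$ of $(1-x_3/\omega)/2$ to $[0,1]$ satisfies
\[
\int_{|x'|<2}|\nabla\kappa_{ij}|^3dx\le C\int_{|x'|<2}\omega^{-2}dx'\le C/\delta .
\]
The number of such indices $j$ is bounded by an absolute constant. Hence $\kappa_i=\chi_{\eta_i,\epsilon}\prod_j\kappa_{ij}$ has the required properties.

The function $w=\sum_i\kappa_i(z_i-(z_i)_{\eta_i,\epsilon})$ satisfies $w-u\in X$, so that $\|u\|\le\|w\|$. The supports of the $\kappa_i$ have bounded overlap. The claim now follows from \eqref{kappa}, \eqref{poincare} and H\"older's inequality.
\end{proof}

\section{Single inclusion}

The estimates of this section are uniform in $\eta\in\Omega_\epsilon$, however close the ball is to $\partial\Omega$. For $v\in H$ set
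\[
g_v(\eta)=\epsilon^{-3/2}\|\nabla v\|_{L^2(B(\eta,3\epsilon))}.
\]
By Jensen's inequality, $\|g_v\|_q\le C\|\nabla v\|_q$ for $q\ge2$.

\begin{lemma}
For $v\in H$ and $z\in H^1(\Omega)$,
\begin{equation}\label{Qbound}
\|Q_\eta v\|\le C\epsilon^{3/2}g_v(\eta),\qquad
\|Q_\eta z\|\le C\epsilon^{3/2}\|\nabla z\|_{L^\infty(B(\eta,3\epsilon)\cap\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
For the first bound, compare with $\chi_{\eta,\epsilon}(v-(v)_{\eta,\epsilon})$. For the second, normalize the $L^\infty$ norm to be $1$. If $d(\eta)\ge2\epsilon$, compare with $\chi_{\eta,\epsilon}(z-z(\eta))$.

If $d(\eta)<2\epsilon$, place the origin at the boundary point nearest to $\eta$, with $\eta=d(\eta)e_3$. Let $\kappa$ be the truncation of $8\epsilon x_3/|x|^2-1$ to $[0,1]$. Then $\kappa=1$ on $B_\eta$, $\kappa=0$ outside $B(4\epsilon e_3,4\epsilon)\subset\Omega$, and $|\nabla\kappa|\le C\epsilon/|x|^2$. The function $w=\chi_{\eta,\epsilon}\,\kappa\,(z-z(0))$ belongs to $H$, is supported in $B(0,4\epsilon)$, and satisfies $|\nabla w|\le C\epsilon/|x|$. Hence $\|Q_\eta z\|^2\le\|w\|^2\le C\epsilon^3$.
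\end{proof}

The next lemma replaces the field of an inclusion by that of a source spread over a larger ball.

\begin{lemma}\label{lem:spread}
Let $\psi\in X_\eta^\perp$. For $x\in\Omega$ with $|x-\eta|\ge2\epsilon$,
\begin{equation}\label{decay}
|\nabla^k\psi(x)|\le C\epsilon^{3/2}\|\psi\|\,|x-\eta|^{-2-k},\qquad k=0,1,2 .
\end{equation}
Moreover, for $r\ge2\epsilon$ the function $(1-\chi_{\eta,r})\psi$ is dominated by $C\epsilon^{3/2}r^{-3}\|\psi\|\one_{B(\eta,3r)}$.
\end{lemma}

\begin{proof}
Let $r\ge6\epsilon$, and let $F\in L^2(\Omega)$ vanish in $B(\eta,r)$. By \eqref{Qbound} and \eqref{schauder},
\[
\int F\cdot\nabla\psi=\langle Q_\eta TF,\psi\rangle\le C(\epsilon/r)^{3/2}\|F\|_2\|\psi\| .
\]
Thus $\|\nabla\psi\|_{L^2(\Omega\setminus B(\eta,r))}\le C(\epsilon/r)^{3/2}\|\psi\|$, a bound which is trivial for $r<6\epsilon$. Applying \eqref{schauder} in $B(x,|x-\eta|/2)$ gives \eqref{decay} for $k=1,2$. The case $k=0$ follows by integrating along the ray from $x$ that points away from $\eta$.

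Now let $v\in H$, $\chi=\chi_{\eta,r}$ and $\hat v=v-(v)_{\eta,r}$. Since $v-\chi\hat v\in X_\eta$ is orthogonal to $\psi$, we have
\[
\langle(1-\chi)\psi,v\rangle=\int_\Omega a\,\hat v\,\nabla\psi\cdot\nabla\chi-\int_\Omega a\,\psi\,\nabla\chi\cdot\nabla v .
\]
By \eqref{decay} and \eqref{poincare}, both terms are bounded by $C\epsilon^{3/2}r^{-3}\|\psi\|\,\|\nabla v\|_{L^1(B(\eta,3r))}$.
\end{proof}

For $E\in\R^3$ let $l_E(x)=E\cdot x$, and let
\[
\Phi_{\eta,E}(x)=E\cdot(x-\eta)\min\{1,\ \epsilon^3|x-\eta|^{-3}\}
\]
be the potential of a polarized ball in the whole space. Outside $B_\eta$ its gradient is $-\epsilon^3K(x-\eta)E$. Its normal derivative on $\partial B_\eta$ is $E\cdot\nu$ from the inside and $-2E\cdot\nu$ from the outside. Therefore
\begin{equation}\label{three}
\int_{\R^3}\nabla\Phi_{\eta,E}\cdot\nabla w=3\int_{B_\eta}E\cdot\nabla w\qquad\text{for }w\in H^1(\R^3).
\end{equation}
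The first estimate below is essentially \cite[Lemma 3.1]{al17}.

\begin{lemma}
For $E\in\R^3$ and $v\in H$,
\begin{gather}
\|\nabla Q_\eta l_E-\nabla\Phi_{\eta,E}\|_2\le C|E|\big(\epsilon^{5/2}+\epsilon^3d(\eta)^{-3/2}\big),\label{dipole}\\
\Big|\langle Q_\eta l_E,v\rangle-3\int_{B_\eta}aE\cdot\nabla v\Big|\le C|E|\frac{\epsilon^4}{d(\eta)}\,g_v(\eta).\label{polar}
\end{gather}
\end{lemma}

\begin{proof}
Take $|E|=1$, and write $\Phi=\Phi_{\eta,E}$ and $d=d(\eta)$. If $d\le2\epsilon$, both bounds follow from \eqref{Qbound}. Otherwise let $w=\chi_{\eta,d/2}\Phi\in H$. Direct integration gives $\|\nabla w-\nabla\Phi\|_2\le C\epsilon^3d^{-3/2}$ and, for every $\eta\in\Omega_\epsilon$,
\begin{equation}\label{freeze}
\|(a-a(\eta))\nabla\Phi\|_2\le C\epsilon^{5/2}.
\end{equation}
The function $u=w-Q_\eta l_E$ belongs to $X_\eta$. By \eqref{three},
\[
\|u\|^2=\langle w,u\rangle=\int_\Omega\big(a\nabla w-a(\eta)\nabla\Phi\big)\cdot\nabla u,
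\]
and \eqref{dipole} follows.

Next, $\langle Q_\eta l_E,v\rangle=\langle Q_\eta l_E,Q_\eta v\rangle$. By \eqref{dipole}, \eqref{freeze} and \eqref{Qbound}, this differs from
\[
a(\eta)\int\nabla\Phi\cdot\nabla Q_\eta v=3a(\eta)\int_{B_\eta}E\cdot\nabla v
\]
by at most $C\epsilon^3(\epsilon+(\epsilon/d)^{3/2})g_v(\eta)$. Replacing $a(\eta)$ by $a$ costs $C\epsilon^4g_v(\eta)$. Since $\epsilon\le d\le C$, we obtain \eqref{polar}.
\end{proof}

We apply \eqref{polar} with $E=\nabla\bp(\eta)$, and \eqref{Qbound} to $\bp-l_E$. This shows that the defect
\[
\DD_v(\eta)=\langle Q_\eta\bp,v\rangle-3\int_{B_\eta}a\nabla\bp\cdot\nabla v
\]
satisfies
\begin{equation}\label{defect}
|\DD_v(\eta)|\le C\frac{\epsilon^4}{d(\eta)}\,g_v(\eta).
\end{equation}

\section{Two inclusions}

The second sum in \eqref{identity} is made up of the interactions
\[
b_v(\eta,\xi)=\langle Q_\xi\bp,Q_\eta v\rangle .
\]

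\begin{lemma}
Let $\eta,\xi\in\Omega_\epsilon$ and $r=|\eta-\xi|>2\epsilon$, and set
\[
\tau=\frac\epsilon r+\Big(\frac{r^3}{\epsilon}\Big)^{1/5}+\Big(\frac r{d(\eta)}\Big)^{3/5}.
\]
Then, for every $v\in H$,
\begin{gather}
|b_v(\eta,\xi)|\le C\frac{\epsilon^6}{r^3}\,g_v(\eta),\label{pair1}\\
\Big|b_v(\eta,\xi)+3\epsilon^3\int_{B_\eta}aK(\eta-\xi)\nabla\bp\cdot\nabla v\Big|\le C\frac{\epsilon^6}{r^3}\min\{1,\tau\}\,g_v(\eta).\label{pair2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi=Q_\xi\bp$, so that $\|\psi\|\le C\epsilon^{3/2}$ and $b_v=\langle Q_\eta\psi,Q_\eta v\rangle$. We have $\|Q_\eta\psi\|\le C\epsilon^{9/2}r^{-3}$. Indeed, this is trivial for $r\le6\epsilon$, and it follows from \eqref{Qbound} and \eqref{decay} otherwise. This proves \eqref{pair1}, and also \eqref{pair2} when $\tau\ge1/12$.

Suppose that $\tau<1/12$, so that $12\epsilon<r<d(\eta)/2$. Let $\Phi=\Phi_{\xi,\nabla\bp(\xi)}$. By \eqref{dipole} and \eqref{Qbound},
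\[
\|\nabla\psi-\nabla\Phi\|_2\le C\big(\epsilon^{5/2}+\epsilon^3d(\eta)^{-3/2}\big)\le C\epsilon^3r^{-3/2}\tau^{5/2}.
\]
By \eqref{decay}, $|\nabla^2\psi|+|\nabla^2\Phi|\le C\epsilon^3r^{-4}$ in $B(\eta,r/4)$. Averaging over $B(\eta,\tau r)$, we find that $|\nabla\psi(\eta)-\nabla\Phi(\eta)|\le C\tau\epsilon^3r^{-3}$. Consequently
\[
|\nabla\psi-E|\le C\tau\epsilon^3r^{-3}\ \text{ in }B(\eta,3\epsilon),\qquad\text{where }E=-\epsilon^3K(\eta-\xi)\nabla\bp(\xi).
\]
From \eqref{Qbound}, \eqref{polar} and $\epsilon/d(\eta)\le\tau$ we obtain
\[
b_v=\langle Q_\eta\psi,v\rangle=3\int_{B_\eta}aE\cdot\nabla v+\OO\big(\tau\epsilon^6r^{-3}g_v(\eta)\big).
\]
It remains to note that $|\nabla\bp-\nabla\bp(\xi)|\le Cr\le C\tau$ in $B_\eta$.
\end{proof}

The bound \eqref{pair1} produces a logarithm when it is integrated over $\xi$. The next lemma shows that this logarithm is cut off at the distance $\ell$, although no decay of correlations is assumed.

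\begin{lemma}\label{lem:far}
For every $v\in H$,
\[
\Big|\Eb\sum_{|\eta_i-\eta_j|\ge\ell}b_v(\eta_i,\eta_j)\Big|\le C\bb\theta\|v\| .
\]
\end{lemma}

\begin{proof}
By \eqref{pair1} and \eqref{count}, the pairs with $\ell\le|\eta_i-\eta_j|<12\ell$ contribute at most $C\bb\theta\|g_v\|_1$. To treat the others, set
\[
\psi_i=Q_i\bp,\quad w_i=Q_iv,\quad\tilde\psi_i=(1-\chi_{\eta_i,2\ell})\psi_i,\quad\tilde w_i=(1-\chi_{\eta_i,2\ell})w_i .
\]
By Lemma \ref{lem:spread}, $\tilde\psi_i$ is dominated by a function that vanishes outside $B(\eta_i,6\ell)$ and has squared $L^2$ norm at most $C\theta\|\psi_i\|^2$. The same holds for $\tilde w_i$ and $w_i$.

Let $|\eta_i-\eta_j|\ge12\ell$. Then $\psi_j-\tilde\psi_j\in X_{\eta_i}$ is orthogonal to $w_i$. Also $w_i-\tilde w_i$ vanishes in $B(\eta_j,6\ell)$, and so is orthogonal to $\tilde\psi_j$. Hence $b_v(\eta_i,\eta_j)=\langle\tilde\psi_j,\tilde w_i\rangle$, and
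\[
\sum_{|\eta_i-\eta_j|\ge12\ell}b_v(\eta_i,\eta_j)=\Big\langle\sum_j\tilde\psi_j,\sum_i\tilde w_i\Big\rangle-\sum_{|\eta_i-\eta_j|<12\ell}\langle\tilde\psi_j,\tilde w_i\rangle,
\]
where the last sum includes $i=j$. Let $m_i=\#\{j:|\eta_i-\eta_j|<12\ell\}$. By the Cauchy-Schwarz inequality, each term on the right is bounded by
\[
C\theta\Big(\sum_im_i\|\psi_i\|^2\Big)^{1/2}\Big(\sum_im_i\|w_i\|^2\Big)^{1/2}.
\]
Finally, \eqref{count}, \eqref{Qbound} and $\theta\ell^3=\epsilon^3$ give $\Eb\sum_im_i\|w_i\|^2\le C\bb\|g_v\|_2^2$ and $\Eb\sum_im_i\|\psi_i\|^2\le C\bb$.
\end{proof}

\section{Error estimates}

We turn to the last term of \eqref{identity}.

\begin{proposition}\label{prop:R}
Suppose that \eqref{hyp} holds. Then $\Eb\|R\bp\|^2\le C\bb\theta$, and $\Eb\|Rv\|^2\le C\bb\theta\|v\|^2$ for every deterministic $v\in H$.
\end{proposition}

\begin{proof}
Let $(z,G)$ stand for either $(\bp,\one_\Omega)$ or $(v,|\nabla v|)$. Put $g(\eta)=\epsilon^{-3/2}\|G\|_{L^2(B(\eta,3\epsilon))}$ and $\psi_i=Q_iz$. By \eqref{Qbound}, $\|\psi_i\|\le C\epsilon^{3/2}g(\eta_i)$. We must show that $\Eb\|Rz\|^2\le C\bb\theta\|G\|_2^2$.

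Set
\[
r_i=\max\big\{2\epsilon,\ \min\{n_i/6,\,2\ell\}\big\},\qquad D_i=B(\eta_i,3r_i).
\]
Call $i$ \emph{isolated} if $n_i\ge12\epsilon$, and \emph{crowded} otherwise. If $i$ is isolated, then $\delta_i=1$ and $D_i$ meets no other $D_j$. If $i$ is crowded, then $r_i=2\epsilon$. The balls $D_i$ therefore have bounded overlap. Define
\[
\tilde\psi_i=(1-\chi_{\eta_i,r_i})\psi_i,\qquad h_i=\Big(\frac\epsilon{r_i}\Big)^3g(\eta_i)\one_{D_i},\qquad U=\sum_i\tilde\psi_i,\qquad h=\sum_ih_i .
\]
By Lemma \ref{lem:spread}, $\tilde\psi_i$ is dominated by $Ch_i$, and hence $U$ is dominated by $Ch$.

\medskip
\noindent\emph{Step 1: For every admissible configuration,}
\begin{equation}\label{determ}
\|Rz\|^2\le C\int_{\R^3}(W_1+W_2)\,V^2\,dx,
\end{equation}
\emph{where}
\[
V=|\nabla U|+h,\qquad W_1=\sum_i\Big(\frac\epsilon{r_i}\Big)^3\one_{D_i},\qquad W_2=\sum_{i\text{ crowded}}\delta_i^{-2/3}\one_{D_i}.
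\]

We have $Rz\in X^\perp$ and $\nabla Rz=-\nabla z_i$ in $B_i$, where
\[
z_i=\sum_{j\ne i}\psi_j=U-\tilde\psi_i+\sum_{j\ne i}\chi_{\eta_j,r_j}\psi_j .
\]
In view of Lemma \ref{lem:gap}, it is enough to prove that
\begin{equation}\label{local}
\|\nabla z_i\|^2_{L^2(B(\eta_i,3\epsilon))}\le C\Big(\frac\epsilon{r_i}\Big)^3\int_{D_i}V^2 .
\end{equation}
Note that $\|\tilde\psi_i\|^2\le C\int_{D_i}h_i^2$. If $i$ is isolated, then $z_i=U-\tilde\psi_i$ and $\LL z_i=0$ in $D_i\cap\Omega$, so \eqref{local} follows from \eqref{schauder}.

If $i$ is crowded, then $\chi_{\eta_j,r_j}$ vanishes in $B(\eta_i,3\epsilon)$ unless $j$ is crowded and $|\eta_i-\eta_j|<7\epsilon$. The number of such $j$ is bounded. For each of them $|D_i\cap D_j|\ge c\epsilon^3$, and thus
\[
\|\chi_{\eta_j,r_j}\psi_j\|^2=\|\psi_j-\tilde\psi_j\|^2\le C\epsilon^3g(\eta_j)^2\le C\int_{D_i}h_j^2 .
\]
This gives \eqref{local} in the crowded case as well.

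\medskip
\noindent\emph{Step 2: For $x\in\R^3$ and $2<q<\infty$,}
\begin{equation}\label{moments}
\Eb W_1(x)^3+\Eb W_2(x)^{4/3}\le C\bb\theta,\qquad [h]_q^2\le C_q(\bb\theta)^{2/q}\|G\|_2^2 .
\end{equation}

For $F\ge0$ and $t>0$ we have
\[
\Eb\sum_iF(\eta_i)\one_{\{r_i\le t\}}\le C\bb\theta\,\frac{t^3}{\epsilon^6}\int F .
\]
For $t\ge2\ell$ this follows from the first inequality in \eqref{count}. For $t<2\ell$ it follows from the second, because $r_i\le t$ then forces $n_i\le6t$. Let $t_k=2^k\epsilon$, and split the indices according to $t_{k-1}<r_i\le t_k$. For $q>2$ we obtain
\begin{equation}\label{dyadic}
\Eb\sum_i\Big(\frac\epsilon{r_i}\Big)^{3q}F(\eta_i)\one_{D_i}(x)\le C_q\bb\theta\sum_{k\ge1}8^{k(1-q)}\,\epsilon^{-3}\int_{B(x,3t_k)}F .
\end{equation}
Since the overlap is bounded, the choice $q=3$, $F=1$ gives $\Eb W_1(x)^3\le C\bb\theta\sum_k8^{-k}$.

Next take $F=g^q$, and let $A_k(x)=\epsilon^{-3}\int_{B(x,5t_k)}G^2$. We have $g^2\le A_k(x)$ in $B(x,3t_k)$, and $\epsilon^{-3}\int_{B(x,3t_k)}g^2\le CA_k(x)$. Hence $\epsilon^{-3}\int_{B(x,3t_k)}g^q\le CA_k(x)^{q/2}$. Since $2/q<1$, \eqref{dyadic} yields
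\[
\big(\Eb h(x)^q\big)^{2/q}\le C_q(\bb\theta)^{2/q}\sum_{k\ge1}8^{k(2/q-2)}A_k(x).
\]
We integrate in $x$ and use $\int A_k\le C8^k\|G\|_2^2$. The resulting series $\sum_k8^{k(2/q-1)}$ converges, which proves the bound on $[h]_q$.

Finally, bounded overlap and \eqref{count} give
\begin{align*}
\Eb W_2(x)^{4/3}&\le C\,\Eb\sum_{i\ne j}\one_{\{|\eta_i-x|<6\epsilon,\ |\eta_i-\eta_j|<12\epsilon\}}\Big(\frac{|\eta_i-\eta_j|}\epsilon-2\Big)^{-8/9}\\
&\le C\bb\theta\int_0^{10}\delta^{-8/9}d\delta .
\end{align*}

\medskip
\noindent\emph{Step 3: Conclusion.}
By Lemma \ref{lem:mixed} and \eqref{moments}, $[V]_q^2\le C(\bb\theta)^{2/q}\|G\|_2^2$ for $q=3$ and $q=8$. We take expectations in \eqref{determ} and apply H\"older's inequality at each fixed $x$. This gives
\[
\Eb\|Rz\|^2\le C(\bb\theta)^{1/3}[V]_3^2+C(\bb\theta)^{3/4}[V]_8^2\le C\bb\theta\|G\|_2^2 .\qedhere
\]
\end{proof}

We denote the contribution of the close pairs by
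\[
\PP(v)=\Eb\sum_{0<|\eta_i-\eta_j|<\ell}b_v(\eta_i,\eta_j).
\]

\begin{proposition}\label{prop:exp}
Suppose that \eqref{hyp} holds. Then $\Eb\|\phi-\bp\|<\infty$, and for every $v\in H$,
\begin{gather}
\langle\Eb\phi-\bp,v\rangle=-N\int_{\Omega_\epsilon}\langle Q_\eta\bp,v\rangle f_1(\eta)\,d\eta+\PP(v)+\OO(\bb\theta\|v\|),\label{expansion}\\
|\PP(v)|\le C\bb\theta\ln\frac2\theta\ \|g_v\|_1 .\label{near}
\end{gather}
\end{proposition}

\begin{proof}
Integrability follows from $\phi-\bp=-\sum_iQ_i\bp-R\bp$. Now take expectations in \eqref{identity}. The distant pairs are controlled by Lemma \ref{lem:far}. The last term is controlled by Proposition \ref{prop:R} and the Cauchy-Schwarz inequality. The bound \eqref{near} follows from \eqref{pair1} and \eqref{count}, since $\ell/\epsilon=\theta^{-1/3}$.
\end{proof}

\section{Effective medium}

By \eqref{effective}, $\langle\phi_e-\bp,v\rangle=-3\int a\beta\nabla\phi_e\cdot\nabla v$ for $v\in H$. Since $0\le\beta\le C\bb$ and $\|\nabla\phi_e\|_2\le C$, we have $\|\phi_e-\bp\|\le C\bb$. Therefore
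\[
\langle\phi_e-\bp,v\rangle=-3\int_\Omega a\beta\nabla\bp\cdot\nabla v+\OO(\bb^2\|v\|).
\]
We subtract this from \eqref{expansion} and use the definition of $\beta$. Since $\bb\le\theta$, the result is
\begin{equation}\label{master}
\langle\Eb\phi-\phi_e,v\rangle=-N\int_{\Omega_\epsilon}\DD_vf_1\,d\eta+\PP(v)+\OO(\bb\theta\|v\|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\|\nabla v\|_{p'}\le1$. Since $p'\ge2$, both $\|v\|$ and $\|g_v\|_{p'}$ are bounded. By \eqref{defect}, and because $p>1$,
\begin{equation}\label{layer}
N\int_{\Omega_\epsilon}|\DD_v|f_1\,d\eta\le C\bb\,\|\epsilon/d\|_{L^p(\Omega_\epsilon)}\|g_v\|_{p'}\le C\bb\,\epsilon^{1/p}.
\end{equation}
The theorem follows from \eqref{master}, \eqref{near}, \eqref{layer} and \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{defM},
\begin{equation}\label{psiM}
\langle\psi_M,v\rangle=-3\epsilon^3\,\Eb\sum_{0<|\eta_i-\eta_j|<\ell}\int_{B_i}aK(\eta_i-\eta_j)\nabla\bp\cdot\nabla v .
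\end{equation}
Hence \eqref{pair2} and \eqref{count} give
\[
|\PP(v)-\langle\psi_M,v\rangle|\le C\bb\theta\int_{\Omega_\epsilon}g_v(\eta)\int_\epsilon^\ell\min\{1,\tau\}\,\frac{dr}r\,d\eta .
\]
If $\theta\le\epsilon^2$, the right-hand side is at most $C\bb\theta\ln(2/\theta)\|v\|\le C\bb\epsilon\|v\|$.

If $\theta>\epsilon^2$, then $\ell^3<\epsilon$, and so $\tau\le\epsilon/r+(r/\ell)^{3/5}+(r/d(\eta))^{3/5}$. The inner integral is then at most $C(1+|\ln d(\eta)|)$, which belongs to $L^2(\Omega)$. The right-hand side is thus at most $C\bb\theta\|v\|$. In both cases we conclude by \eqref{master}, \eqref{layer} and \eqref{duality}.
\end{proof}

We next record two elementary properties of hard spheres.

\begin{lemma}\label{lem:hs}
If $\epsilon$ and $\bb$ are small, the hard-sphere ensemble satisfies $f_k\le(2/|\Omega|)^k$ for all $k\le N$. For $k=1,2$ there is a number $\gamma_k\in[|\Omega|^{-k},2^k|\Omega|^{-k}]$ such that $f_k=\gamma_k(1+\OO(\bb))$ on the admissible $k$-tuples.
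\end{lemma}

\begin{proof}
Let $Z_n$ be the volume of the set of admissible $n$-tuples, with $Z_0=1$. For $n<N$, the positions available to one more center have volume between $|\Omega_\epsilon|-8\bb|\Omega|$ and $|\Omega|$. Hence $|\Omega|/2\le Z_{n+1}/Z_n\le|\Omega|$.

On admissible tuples, $f_k(\eta_1,\dots,\eta_k)$ is the product of $\gamma_k=Z_{N-k}/Z_N$ and the probability that $N-k$ hard spheres have no center in $\bigcup_{i\le k}B(\eta_i,2\epsilon)$. This gives the first claim. The same argument bounds the one-point density of $N-k$ spheres by $2/|\Omega|$, so the probability is $1-\OO(\bb)$ for $k\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The kernel $K$ has zero mean on spheres, and $\ell\le C$. By \eqref{dini}, the inner integral in \eqref{defM} is therefore bounded by $C(1+|\ln d(\eta)|)$. Hence $\|\psi_M\|\le C\|M\|_2\le C\bb^2$, and Theorem \ref{thm2} gives the estimate. For hard spheres, Lemma \ref{lem:hs} bounds the left-hand side of \eqref{dini} by $C\bb\ln(2/\bb)$.
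\end{proof}

\section{Optimality}

In the first two subsections $f$ is nonconstant and $1<p\le2$.

\subsection{The boundary layer}

A ball close to $\partial\Omega$ is more polarizable than a ball in the bulk. This affects every distribution that does not avoid the boundary.

\begin{lemma}\label{lem:lowlayer}
Suppose that \eqref{hyp} holds and that $f_1\ge1/C_0$ in $\{\epsilon<d<2\epsilon\}$. If $\epsilon$ and $\theta$ are small, then
\[
\|\Eb\phi-\phi_e\|_{1,p}\ge c\bb\epsilon^{1/p}-C\bb\theta .
\]
\end{lemma}

\begin{proof}
Let $f$ attain its minimum at $x_0\in\partial\Omega$, and let $\nu$ be the inner unit normal there. By Hopf's lemma, $\nabla\bp(x_0)=\mu\nu$ with $\mu>0$. For a large $L$ and a small $\rho$, to be chosen below, and for $L\epsilon\le\rho^2$, set
\[
\zeta=\chi_{x_0,\rho},\qquad v=\zeta\min\{d,L\epsilon\}.
\]
Then $\DD_v(\eta)=0$ unless $|\eta-x_0|<3\rho$, which we assume from now on.

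Suppose first that $d(\eta)<(L-3)\epsilon$. In $B(\eta,3\epsilon)\cap\Omega$ we have $\nabla\bp=\mu\nu+\OO(\rho)$ and $\nabla v=\zeta(\eta)\nu+\OO(\rho)$. By \eqref{Qbound},
\[
\DD_v(\eta)=\mu\zeta(\eta)\big(\|Q_\eta l_\nu\|^2-3a(\eta)|B_\eta|\big)+\OO(\rho\epsilon^3).
\]
Let $\Phi=\Phi_{\eta,\nu}$. By \eqref{three}, $\int\nabla\Phi\cdot\nabla Q_\eta l_\nu=\int_{\R^3}|\nabla\Phi|^2=3|B_\eta|$. Together with \eqref{freeze}, this gives
\begin{align*}
\|Q_\eta l_\nu\|^2&\ge2\int_\Omega a\nabla\Phi\cdot\nabla Q_\eta l_\nu-\int_\Omega a|\nabla\Phi|^2\\
&=a(\eta)\Big(3|B_\eta|+\int_{\R^3\setminus\Omega}|\nabla\Phi|^2\Big)+\OO(\epsilon^4).
\end{align*}
The last integral is at least $c\epsilon^3$ when $d(\eta)<2\epsilon$. Thus
\[
\DD_v(\eta)\ge c\epsilon^3\zeta(\eta)\one_{\{d(\eta)<2\epsilon\}}-C\rho\epsilon^3 .
\]

For the remaining $\eta$ we use \eqref{defect}. It gives $|\DD_v|\le C\epsilon^3/L$ if $|d-L\epsilon|\le3\epsilon$, and $|\DD_v|\le CL\epsilon^5/(\rho d)$ if $d>(L+3)\epsilon$. Altogether,
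\[
N\int_{\Omega_\epsilon}\DD_vf_1\ge N\epsilon^4\Big(\rho^2\Big(c-CL\rho-\frac CL\Big)-\frac{CL}\rho\,\epsilon|\ln\epsilon|\Big),
\]
with constants independent of $L$ and $\rho$. We fix $L$ large and then $\rho$ small. For small $\epsilon$ the right-hand side is then at least $c\bb\epsilon$.

Since $\|g_v\|_1\le C\epsilon$, \eqref{near} shows that $|\PP(v)|$ is at most half of this amount when $\theta$ is small. By \eqref{master},
\[
|\langle\Eb\phi-\phi_e,v\rangle|\ge c\bb\epsilon-C\bb\theta\|v\| .
\]
The lemma follows, because $\|v\|\le C\|\nabla v\|_{p'}\le C\epsilon^{1/p'}$.
\end{proof}

\subsection{The logarithm}

In the examples below we construct a random set of $N$ points and label it uniformly at random. The $k$-point intensity of the set is then $\frac{N!}{(N-k)!}f_k$. We shall use the inequality
\begin{equation}\label{factorial}
\frac{N!}{(N-k)!}\ge(N!)^{k/N}\ge(N/3)^k .
\end{equation}

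\begin{lemma}\label{lem:lowlog}
There exists $C_0$ such that, for all small $\theta\ge\bb$, some distribution satisfying \eqref{hyp} has
\[
\|\Eb\phi-\phi_e\|_{1,p}\ge c\bb\theta\ln\frac2\theta-C\bb(\theta+\epsilon^{1/p}).
\]
If $\theta=\bb$, this distribution satisfies $f_k\le C_0^k$ for all $k\le N$.
\end{lemma}

\begin{proof}
Fix a closed cube $S\subset\Omega$ on which $\nabla\bp$ does not vanish and makes an angle less than $\pi/8$ with a fixed direction. Let $\Gamma$ be the cone of vectors making an angle less than $\pi/8$ with that direction. Then
\begin{equation}\label{cone}
K(y)\nabla\bp(x)\cdot\nabla\bp(x)\ge c|y|^{-3}\qquad\text{for }x\in S,\ \pm y\in\Gamma .
\end{equation}
Divide $S$ into $\lceil N^{1/3}\rceil^3$ equal cells, of side $s\simeq N^{-1/3}$. Since $\theta\ge\bb$, there is a fixed $c_1\in(0,1)$ with $c_1\ell\le s/8$. For small $\theta$ we also have $c_1\ell\ge4\epsilon$.

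In each of $\lfloor N/2\rfloor$ fixed cells, place two centers $\eta$ and $\eta+y$. Here $\eta$ is uniform in the concentric cube of side $s/4$, and $y$ is uniform in $\{y\in\Gamma:2\epsilon<|y|<c_1\ell\}$. If $N$ is odd, place a single center $\eta$ in one more cell. All choices are independent. The configuration is admissible, all balls lie in $S$, and centers in different cells are at least $s/2$ apart.

The one-point intensity is at most $CN$. The two-point intensity within a cell is at most $CN\ell^{-3}\le CN^2\theta/\bb$. All intensities factor over the cells, so \eqref{factorial} gives the stated bounds on the marginals.

Choose a fixed $v\in C^1_c(\Omega)$ equal to $\bp$ on $S$, and consider $-\langle\psi_M,v\rangle$ as given by \eqref{psiM}. By \eqref{cone}, the pairs sharing a cell contribute at least
\[
cN\epsilon^6\,\Eb|y|^{-3}\ge cN\epsilon^6\ell^{-3}\ln\frac{c_1\ell}{2\epsilon}\ge c\bb\theta\ln\frac2\theta-C\bb\theta .
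\]
The other pairs in \eqref{psiM} satisfy $c_1\ell\le|\eta_i-\eta_j|<\ell$, and by \eqref{count} they contribute $\OO(\bb\theta)$. The lemma now follows from Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:hs}, Lemma \ref{lem:lowlayer} applies to the hard-sphere ensemble. Add to its conclusion a small multiple of the conclusion of Lemma \ref{lem:lowlog}. It follows that the larger of the two errors is at least
\[
c\bb\big(\theta\ln(2/\theta)+\epsilon^{1/p}\big)-C\bb\theta .
\]
The last term is absorbed when $\theta_0$ is small.
\end{proof}

\subsection{The range of $p$}

The example combines the divergence of the conductivity of a dense cubic array \cite{ke} with the singularity at a corner of a checkerboard \cite{kel}.

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Step 1: A highly conducting phase.}
Let $0<\delta<1/4$, and tile $\R^3$ by cubic cells of side $2+4\delta$, one of which, $Y$, is centered at the origin. In each cell place a unit ball. Its center is displaced from that of the cell by a vector uniform in $B(0,\delta)$, independently for different cells. Below, stationarity refers to the lattice of cells, and the mean of a stationary field $F$ is $|Y|^{-1}\Eb\int_YF$.

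For $E\in\R^3$, consider the stationary, square-integrable, curl-free fields with mean $E$ that vanish in the balls. This class is nonempty, since each ball is at distance at least $\delta$ from the boundary of its cell. Let $F_E$ minimize the mean of $|F|^2$ in this class. By cubic symmetry the minimum equals $\sigma|E|^2$ for some $\sigma=\sigma(\delta)\ge1$.

The periodic curl-free field $\Eb F_{e_1}$ vanishes in $B(0,1-\delta)$. Its first component has average $1$ on almost every line parallel to $e_1$. If such a line is at distance $\rho<1/2$ from the origin, its part in $Y\setminus B(0,1-\delta)$ has length at most $C(\delta+\rho^2)$. The Cauchy-Schwarz inequality gives
\[
\sigma\ge c\int_0^{1/2}\frac{\rho\,d\rho}{\delta+\rho^2}\longrightarrow\infty\qquad\text{as }\delta\to0 .
\]
Define $\gamma\in(0,1]$ by $\tan^2(\gamma\pi/4)=1/\sigma$, and fix $\delta$ so small that $(1-\gamma)p>2$.

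\medskip
\noindent\emph{Step 2: Homogenization.}
Let $\Sigma=\{|x_2|<|x_1|,\ |x|<r_0\}$, where $r_0<1/2$ is chosen so that $|\Sigma|=b|Y|$. Scale the array by $\epsilon$ and keep the balls whose cells lie in $\Sigma$. Then $N$ is deterministic and $\bb\to b$. By \eqref{factorial}, the marginals $f_1,\dots,f_k$ are bounded independently of $\epsilon$.

Let $u$ solve $\Div(A\nabla u)=0$ in $\Omega$ with $u=x_1$ on $\partial\Omega$, where $A=\sigma$ in $\Sigma$ and $A=1$ elsewhere. We claim that $\Eb\phi\rightharpoonup u$ in $H^1(\Omega)$. This is the classical homogenization of separated stiff inclusions \cite{jko}, and we recall the argument.

Modifying $x_1$ inside each cell shows that $\|\phi\|_{1,2}\le C_\delta$ for every configuration. The fields $\nabla\phi$ and $F_E$ vanish in their balls. They are also orthogonal to the gradient of every compactly supported function that is constant on each ball. Any such field $F$ can be changed inside the balls so as to become divergence-free. Indeed, in a ball $B$ replace it by $\nabla n$, where
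\[
\int_B\nabla n\cdot\nabla w=-\int F\cdot\nabla\tilde w\qquad\text{for }w\in H^1(B),
\]
and $\tilde w$ is any $H^1$ extension of $w$ that vanishes outside the cell. This increases the $L^2$ norm in each cell by a factor of at most $C_\delta$. Let $J$ and $J_E$ be the fields so obtained from $\nabla\phi$ and $F_E$.

Since $J_E\cdot F_{E'}=F_E\cdot F_{E'}$, the ergodic theorem and the div-curl lemma show that $J_E$ has mean $\sigma E$. On a compact subset of $\Sigma$, for small $\epsilon$, we have
\[
J\cdot F_E(\cdot/\epsilon)=\nabla\phi\cdot J_E(\cdot/\epsilon).
\]
By the div-curl lemma, almost surely every weak limit $(\phi_*,J_*)$ of $(\phi,J)$ satisfies $J_*=\sigma\nabla\phi_*$ in $\Sigma$. Moreover $J_*=\nabla\phi_*$ outside $\Sigma$, and $\Div J_*=0$. Thus $\phi_*=u$, and the claim follows by dominated convergence.

\medskip
\noindent\emph{Step 3: $u\notin W^{1,p}(\Omega)$.}
The function $u$ is odd in $x_1$ and positive for $x_1>0$. In polar coordinates $(\rho,\vartheta)$ of the $(x_1,x_2)$-plane, set
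\[
w=\rho^\gamma\begin{cases}\cos(\gamma\vartheta),&|\vartheta|\le\pi/4,\\ \cot(\gamma\pi/4)\sin\big(\gamma(\pi/2-|\vartheta|)\big),&\pi/4\le|\vartheta|\le\pi/2.\end{cases}
\]
By the choice of $\gamma$, $w$ is another positive solution of the same equation in $B(0,r_0)\cap\{x_1>0\}$. Both $u$ and $w$ vanish continuously on $\{x_1=0\}$.

For divergence-form equations with bounded measurable, symmetric, uniformly elliptic coefficients, any two such solutions are comparable near the center of the flat boundary. This is the boundary Harnack inequality of \cite{cfms}. Hence $u/x_1\ge c\rho^{\gamma-1}$ in $\Sigma$ near the origin, and so $u/x_1\notin L^p(B(0,r_0))$. By Hardy's inequality in the variable $x_1$, $u\notin W^{1,p}(\Omega)$. In view of Step 2, $\|\Eb\phi\|_{1,p}\to\infty$ for the array.

\medskip
\noindent\emph{Step 4: Normalization of the marginals.}
By Lemma \ref{lem:hs}, the hard-sphere ensemble with the same $N$ and $\epsilon$ has $f_j<1/2$ for all $j$. Mix it with the distribution of the array, giving the latter a small weight $t$ independent of $\epsilon$, so that $f_j\le1$ for $j\le k$.

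The expectation is linear in the distribution. Hence, for each $\epsilon$, either the mixture or the hard-sphere ensemble has $\|\Eb\phi\|_{1,p}$ at least $t/2$ times as large as the array. For both of these distributions $\beta\le|\Omega|\bb$. For small $b$, the equation $\nabla\phi_e=e_1-\nabla T(3\beta\nabla\phi_e)$ is therefore solved by a Neumann series converging in $L^p$, and $\phi_e$ is bounded in $W^{1,p}(\Omega)$. This completes the proof.
\end{proof}

\appendix
\section{A mixed-norm estimate}

We use two known results.

The first is \cite[Theorem 2.5]{bds}. It applies to bounded $C^1$ domains and uniformly elliptic coefficients continuous on $\bar\Omega$. It states that, for $1<s<\infty$ and every Muckenhoupt weight $\omega\in A_s$,
\begin{equation}\label{weighted}
\int_\Omega|\nabla TF|^s\omega\le C\int_\Omega|F|^s\omega,
\end{equation}
where $C$ depends on $\omega$ only through a bound on its $A_s$ constant.

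The second is due to Coifman and Rochberg \cite{cr}. Let $\mathcal M$ be the Hardy-Littlewood maximal operator. If $0<\mathcal Mu<\infty$ almost everywhere, then $(\mathcal Mu)^{1/2}$ belongs to $A_1\subset A_s$, with an absolute constant.

The argument below is the standard passage from weighted to vector-valued inequalities.

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Let $s=q/(q-1)\in(1,2)$, and let $m>2$ be the exponent conjugate to $2/s$. Let $F$ be a bounded random vector field on $\Omega$. Given $w\ge0$ on $\Omega$ with $\|w\|_m=1$, extended by zero, put $\omega=(\mathcal Mw^2)^{1/2}$. Then $\omega\ge w$ and $\|\omega\|_m\le C$. By \eqref{weighted} and H\"older's inequality,
\[
\int_\Omega\Eb|\nabla TF|^s\,w\le C\int_\Omega\Eb|F|^s\,\omega\le C[F]_s^s .
\]
Taking the supremum over $w$ gives $[\nabla TF]_s\le C[F]_s$. Consequently
\[
\Eb\int_\Omega F\cdot\nabla U=\Eb\langle U,TF\rangle\le\Eb\int_\Omega h|\nabla TF|\le C[h]_q[F]_s .
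\]
The lemma follows on taking the supremum over all such $F$ with $[F]_s\le1$.
\end{proof}

\end{document}
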